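\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Exact Rate of the Central Limit for Quantum Spontaneous Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Belavkin's cloud chamber model, in which $M$ identical particles are unsharply localized at random instants with frequency $\nu$ and the observer cannot tell which particle was hit. We prove that the whole a posteriori trajectory converges to the solution of the diffusive mixing reduction equation, and we determine the speed. The Wasserstein distance between the two output laws, taken with respect to the trace norm uniformly in time, is of exact order $\nu^{-1/2}\log\nu$. This holds for the unbounded position operators, for smooth interactions of at most quadratic growth and regular initial states, and for a class of complex, not necessarily Gaussian, pointer states. For Coulomb interactions and arbitrary initial states we obtain convergence in the same distance, without a rate.
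\end{abstract}

\section{Introduction}

A diffusive equation for a continuously observed quantum system is an idealization of many weak measurements made in quick succession. The simplest example is a particle on the line which meets, with Poisson frequency $\nu$, pointers prepared in the state $f(y)=\pi^{-1/4}e^{-y^2/2}$. A reading $y$ changes the wave function of the particle, up to normalization, by
\begin{equation}
\chi(x)\mapsto f(y-\kappa x)\chi(x), \label{hit}
\end{equation}
where $\kappa$ is a coupling constant. This is also the collapse rule of Ghirardi, Rimini and Weber \cite{GRW}. If $\kappa=\nu^{-1/2}$ and $\nu$ is large, one replaces the hits by the linear equation \cite{Bel89,Diosi}
\begin{equation}
\dd\chi=\Bigl(-\ii H-\frac14x^2\Bigr)\chi\,\dd t+\frac1{\sqrt2}\,x\chi\,\dd W_t , \label{qmupl}
\end{equation}
driven by a Wiener process. The physical trajectory is $\chi_t/\|\chi_t\|$, with the probability reweighted by $\|\chi\|^2$.

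Belavkin \cite{Bel} derived the hits from a Hamiltonian model of a cloud chamber, with a general pointer state and $M$ identical particles. His central limit theorem (Theorem~4 of \cite{Bel} and the $M$-particle equation following it) finds the diffusive equation by passing to the limit in the driving terms, represented in Fock space. It contains no estimate for the solutions. In finite dimensions, convergence in law of the solutions was later proved by Pellegrini \cite{Pel} for repeated measurements and by Pellegrini and Petruccione \cite{PP} for jump equations. Kolokoltsov \cite{Kol22} treated sequential measurements through their Markov semigroups, with error bounds for smooth functions of the state at a fixed time, and has recently carried this derivation over to infinite dimensions for bounded coupling operators \cite{Kol26}. For the position operator, the closest result is that of D\"urr, Hinrichs and Kolb \cite{DHK}. They proved that the finite-dimensional distributions of the Gaussian one-particle process (\ref{hit}) converge to those given by (\ref{qmupl}), for potentials bounded together with two derivatives. To our knowledge, the error made in the law of the whole trajectory has not been determined, even for a two-level system.

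Here we determine this error for Belavkin's $M$-particle model. If $\hat\rho^\nu_t$ and $\hat\rho^\infty_t$ are the normalized counting and diffusive trajectories, each with its physical probability law, then under the assumptions stated below and for large $\nu$
\begin{equation}
c\,\frac{\log\nu}{\sqrt\nu}\ \le\ \inf_{\text{couplings}}\E\sup_{t\le T}\|\hat\rho^\nu_t-\hat\rho^\infty_t\|_1\ \le\ C\,\frac{\log\nu}{\sqrt\nu}. \label{main}
\end{equation}
The measured operators may be unbounded, but they must be selfadjoint and commute, as positions do. In this respect the settings of \cite{Pel}--\cite{Kol26} are more general.

We borrow two tools. One is the pathwise transformation of Doss, Sussmann and Clark \cite{Doss,Sus,Clark}, applied to stochastic master equations by Kurniawan and James \cite{KJ}. The other is the coupling of Koml\'os, Major and Tusn\'ady \cite{KMT} in Zaitsev's vector form \cite{Zai}, whose use in diffusion approximation goes back to Kurtz \cite{Kurtz}. This coupling anticipates the future, so the usual martingale estimates do not apply to it, while pathwise Gronwall estimates grow exponentially with the norms of the operators. We avoid both difficulties by expanding the diffusive evolution around the counting one. The anticipating quantities then enter only as scalar coefficients, and everything else is controlled by conservation of probability. We begin with the model and its reduction to bounded operators.

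\section{Counting and Diffusive Reduction for Many Particles}

We put $\hbar=1$ and $\kappa=\nu^{-1/2}$, absorbing the coupling constant of \cite{Bel} in the measured operators, and fix $T>0$ and integers $M,d\ge1$. Let $H$ be a selfadjoint operator in a separable Hilbert space, and let $R_k=(R_k^1,\dots,R_k^d)$, $k=1,\dots,M$, be selfadjoint operators whose spectral measures all commute. We write
\[
|R|^2=\sum_{k,\alpha}(R_k^\alpha)^2,\qquad \bar R=\frac1M\sum_kR_k .
\]
The pointer state is a unit vector $f=e^\varphi\in L^2(\mathbb R^d)$, where $\varphi$ is a smooth complex function whose derivatives of each order $\ge2$ are bounded. With $\mu(\dd y)=|f(y)|^2\dd y$ and the osmotic velocity $w=\nabla\varphi$, we assume throughout that
\begin{equation}
\int w\,\dd\mu=0,\qquad \int e^{\lambda|w|^2}\dd\mu<\infty\quad\text{for some }\lambda>0. \label{F}
\end{equation}
Examples are centred complex Gaussians and, for $d=1$, the state proportional to $1/\cosh y$. All derivatives of $f$ belong to $L^2$, so $f$ is bounded. The momentum distribution $\hat\mu(\dd p)=|\hat f(p)|^2\dd p$ has all moments, zero mean, and the real covariance matrix
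\[
\sigma_{\alpha\beta}=\int w_\alpha\bar w_\beta\,\dd\mu=-\int u_{\alpha\beta}\,\dd\mu,\qquad u=f''/f .
\]

Under the input probability $\PP_0$, with expectation $\E$, the instants and readings $(t_n,y_n)$ form a Poisson process of intensity $M\nu\,\dd t\,\mu(\dd y)$. The reduction operators
\[
G_k(y)=f(y-\kappa R_k)/f(y)
\]
satisfy $\int G_k^\dagger G_k\,\dd\mu=1$. The unnormalized state $\rho^\nu_t$ starts from a density operator $\rho_0$, evolves between the instants $t_n$ with the generator $\HH X=-\ii[H,X]$, and jumps according to the mixing rule of \cite{Bel},
\begin{equation}
\rho^\nu_{t_n}=\Psi_{y_n}\rho^\nu_{t_n-},\qquad \Psi_yX=\frac1M\sum_kG_k(y)XG_k(y)^\dagger . \label{jump}
\end{equation}
The corresponding diffusive equation is
\begin{gather}
\dd\rho^\infty_t=(\HH+\DD)\rho^\infty_t\,\dd t+S(\dd v_t)\rho^\infty_t, \label{diff}\\
\DD X=-\frac12\sum_{k,\alpha,\beta}\sigma_{\alpha\beta}[R_k^\alpha,[R_k^\beta,X]],\qquad
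S(z)X=-(z\cdot\bar R)X-X(\bar z\cdot\bar R). \notag
\end{gather}
Here $v$ is a Wiener process in $\mathbb C^d=\mathbb R^{2d}$ whose real covariance at time $t$ is $Mt$ times that of $w$ under $\mu$.

For unbounded operators we interpret (\ref{diff}) in the usual way, through a wave equation (cf.\ \cite{BH}). Write $\rho_0=\eta\eta^\dagger$ and regard $\eta$ as a unit vector in the space of Hilbert--Schmidt operators, on which $H$ and $R$ act from the left. For $1\le\nu\le\infty$ consider
\begin{equation}
\dd\chi_t=(-\ii H+D)\chi_t\,\dd t+\sum_k\int B_k(y)\chi_{t-}\,m_k(\dd t,\dd y),\qquad\chi_0=\eta . \label{wave}
\end{equation}
If $\nu<\infty$, we give the Poisson points independent uniform labels $k$, take for $m_k$ the compensated counting measure of the points labelled $k$ multiplied by $\kappa$, and put
\[
B_k=\kappa^{-1}(G_k-1),\qquad D=\nu\sum_k\int(G_k-1)\,\dd\mu=\nu\sum_k\int(e^{-\ii\kappa p\cdot R_k}-1)\,\hat\mu(\dd p).
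\]
Thus $\chi$ evolves by $e^{-\ii Ht}$ and is multiplied by $G_k(y_n)$ at a point labelled $k$. If $\nu=\infty$, the $m_k$ are independent real Gaussian white noises, and
\[
B_k=-w\cdot R_k,\qquad D=-\frac12\sum_kR_k\cdot\sigma R_k,\qquad v=\sum_kv_k,\quad \dd v_k=\int w\,m_k(\dd t,\dd y).
\]
In both cases the $m_k$ have predictable covariance $\dd t\,\mu(\dd y)$, and, as functions of the commuting operators $R$,
\begin{equation}
2\,\mathrm{Re}\,D+\sum_k\int|B_k|^2\dd\mu=0,\qquad |D|+\sum_k\int|B_k|^2\dd\mu\le C|R|^2, \label{cons}
\end{equation}
uniformly in $\nu$. The inequality uses the zero mean of $\hat\mu$.

Let $\mathcal F_t$ be the augmented filtration of the observed data, that is, of the unlabelled points or of $v$, and put $\rho^\nu_t=\E[\chi_t\chi_t^\dagger|\mathcal F_t]$. For finite $\nu$ this gives (\ref{jump}). For $\nu=\infty$ and bounded $H,R$, It\^o's formula and the independence of the processes $v_k-v/M$ from $v$ show that it solves (\ref{diff}) in the Hilbert--Schmidt space. It is then continuous in the trace norm $\|\cdot\|_1$, because $\E\sup_t\|\chi_t\|^2<\infty$.

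The martingale $L_t=\Tr\rho^\nu_t$ defines the output probability $\PP=L_T\PP_0$, with expectation $\E_\PP$. Let $\Lambda^\nu$ be the law under $\PP$ of the a posteriori trajectory $\hat\rho^\nu_t=\rho^\nu_t/L_t$, $t\le T$. For two laws on right-continuous trajectories with left limits we use the Wasserstein distance
\[
\W(\Lambda,\Lambda')=\inf\E\sup_{t\le T}\|\hat\rho_t-\hat\rho'_t\|_1\le2,
\]
the infimum being over all their couplings.

For a nonnegative $\mathcal F_t$-adapted process $F$ put
\[
[F]=\sup_\tau\E F_\tau,\qquad F^\sharp=\sup_{t\le T}F_t/L_t ,
\]
where $\tau$ runs over the stopping times bounded by $T$. Let $\omega(\varepsilon)=\varepsilon\log(e/\varepsilon)$ for $\varepsilon\le1$ and $\omega(\varepsilon)=1$ otherwise. The following standard arguments turn input estimates into output estimates.

\begin{proposition}\label{p1}
\emph{(i)} Let $F$ be a countable sum of nonnegative right-continuous adapted processes, and let $[F]\le\varepsilon$. Then
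\[
\PP(F^\sharp>r)\le\varepsilon/r,\qquad \E_\PP(F^\sharp)^{3/4}\le4\varepsilon^{3/4},\qquad \E_\PP(F^\sharp\wedge1)\le\omega(\varepsilon).
\]
\emph{(ii)} Let two unnormalized trajectories $\rho,\rho'$, with output laws $\Lambda,\Lambda'$, be realized in any way on one input probability space. Then
\[
\W(\Lambda,\Lambda')\le4\,\E[L_T(\Delta\wedge1)],\qquad \Delta=\sup_{t\le T}\|\rho_t-\rho'_t\|_1/L_t .
\]
\end{proposition}

\begin{proof}
(i) By monotone convergence we may suppose $F$ right-continuous. Let $\tau=\inf\{t:F_t>rL_t\}\wedge T$. The event $\{F_\tau\ge rL_\tau\}\in\mathcal F_\tau$ contains $\{F^\sharp>r\}$ and has output probability at most $\E F_\tau/r$. The other two bounds follow by integration in $r$.

(ii) We have $\|\hat\rho_t-\hat\rho'_t\|_1\le2(\Delta\wedge1)$. Couple $L_T\PP_0$ and $L'_T\PP_0$ identically on their common part $(L_T\wedge L'_T)\PP_0$. The remaining mass is $\E(L_T-L'_T)_+\le\E[L_T(\Delta\wedge1)]$, and on it the distance is at most $2$.
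\end{proof}

\section{Reduction to Bounded Operators}

By a word we mean a product of operators from the list $H,R_k^\alpha$. Our only assumption on the particles concerns the a priori moments of the counting model. We suppose that $\chi^\nu_t$ lies almost surely in the domain of every word $A$ of length at most $10$, and that
\begin{equation}
\E\|A\chi^\nu_t\|^2\le C_0,\qquad t\le T,\quad1\le\nu<\infty . \label{M}
\end{equation}
This holds for every $\rho_0$ if $H$ and $R$ are bounded, and it will be verified for Schr\"odinger operators in \S6. Until then the constants $C$ depend only on $M,d,f,T,C_0$.

For $K\ge1$, truncation means replacing each of the operators $A=H,R_k^\alpha$ by $A^K=A1_{|A|\le K}$. The truncated $R_k^\alpha$ still commute, and we mark the resulting processes and laws by a superscript $K$. Put $\langle w\rangle=1+|w|$. For truncated operators and $\kappa K\le1$ we have $|\varphi(y-\kappa R_k)-\varphi(y)|\le C\kappa|R|\langle w\rangle$, and Taylor's formula in $\kappa$ gives
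\begin{equation}
G_k=1-\kappa\,w\cdot R_k+\frac{\kappa^2}2R_k\cdot uR_k+r_k,\qquad
|r_k|\le C\kappa^3|R|^3\langle w\rangle^3e^{C\kappa K\langle w\rangle}. \label{taylor}
\end{equation}
General existence theorems for the diffusive wave equation are known \cite{Hol,MR}. We need a version with estimates uniform in $\nu$.

\begin{proposition}\label{p2}
Assume (\ref{M}). For $\nu=\infty$, Eq.~(\ref{wave}) has a unique strong solution with
\[
\sup_{t\le T}\E\bigl(\|\chi_t\|^2+\|H^{10}\chi_t\|^2+\||R|^{10}\chi_t\|^2\bigr)<\infty .
\]
The process $\rho^\infty$ has a trace-norm continuous version, and its trace is a martingale. For all $K\ge1$ and $1\le\nu\le\infty$,
\begin{equation}
\W(\Lambda^\nu,\Lambda^{\nu,K})\le C\omega(K^{-8}). \label{cut}
\end{equation}
For finite $\nu$ and every word $A$ of length at most $8$ in the truncated operators,
\begin{equation}
\E\|A\chi^{\nu,K}_t\|^2\le C,\qquad t\le T. \label{MK}
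\end{equation}
\end{proposition}

\begin{proof}
Let $\chi,\chi'$ solve (\ref{wave}) with the same noise and with data $(H,R,\eta)$ and $(H',R^K,\eta')$; we allow $K=\infty$. Their difference solves the primed equation with the additional drift $(-\ii(H-H')+D-D')\chi$ and the additional noise coefficients $(B_k-B'_k)\chi$. In the drift of $\|\chi-\chi'\|^2$, the terms quadratic in $\chi-\chi'$ cancel by (\ref{cons}). The functions
\[
D-D',\qquad\int B_k'^\dagger(B_k-B_k')\,\dd\mu,\qquad\int|B_k-B_k'|^2\dd\mu
\]
vanish for $|R|\le K$ and are bounded by $C|R|^2$. Localization and Gronwall's lemma therefore give
\begin{multline}
\sup_\tau\E\|\chi_\tau-\chi'_\tau\|^2\le C\|\eta-\eta'\|^2\\
+C\int_0^T\E\bigl(\|(H-H')\chi_s\|^2+\||R|^21_{|R|>K}\chi_s\|^2\bigr)\dd s . \label{stab}
\end{multline}
In particular, for finite $\nu$,
\begin{equation}
\sup_\tau\E\|\chi^\nu_\tau-\chi^{\nu,K}_\tau\|^2\le CK^{-16}. \label{K16}
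\end{equation}

Now fix two truncations $K\le K'$, and distinguish their coefficients by a prime. The operator $X_t=\E\,\chi_t^{\nu,K}(\chi_t^{\nu,K'})^\dagger$ satisfies
\[
\dot X=(-\ii H+D)X+X(-\ii H'+D')^\dagger+\sum_k\int B_kXB_k'^\dagger\,\dd\mu .
\]
By (\ref{taylor}), this bounded generator on the trace class converges in norm, as $\nu\to\infty$, to the one for $\nu=\infty$. Hence (\ref{K16}) implies $\E\|\chi_t^{\infty,K}-\chi_t^{\infty,K'}\|^2\le CK^{-16}$. So $\chi^{\infty,K}_t$ has a mean square limit $\chi^\infty_t$, and $\E\chi^\nu_t\chi^{\nu\dagger}_t\to\E\chi^\infty_t\chi^{\infty\dagger}_t$ in trace norm. By lower semicontinuity,
\begin{equation}
\E\|A\chi^\infty_t\|^2\le\liminf_{\nu\to\infty}\E\|A\chi^\nu_t\|^2 \label{fatou}
\end{equation}
for every selfadjoint $A$, which gives the stated moments. Since the truncated coefficients have norms $O(K^2)$, each term of the truncated equation converges in mean square to the corresponding term for $\chi^\infty$. Thus $\chi^\infty$ is a strong solution. By (\ref{stab}), it satisfies (\ref{K16}), and every solution in the stated class is the limit of the $\chi^{\infty,K}$. This proves uniqueness.

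By (\ref{cons}), $\E\|\chi_\tau\|^2\le1$. Consequently
\begin{equation}
\bigl[\|\rho-\rho'\|_1\bigr]\le2\sup_\tau\bigl(\E\|\chi_\tau-\chi'_\tau\|^2\bigr)^{1/2}. \label{proj}
\end{equation}
Applied to two truncations, this shows that $\rho^{\infty,K}$ converges in the mean at every stopping time, and uniformly on $[0,T]$ in probability. The limit is the required version of $\rho^\infty$. The bound (\ref{cut}) follows from (\ref{K16}), (\ref{proj}) and Proposition~\ref{p1}.

Finally, for a word $A_1\cdots A_j$ with $j\le8$, telescoping gives
\begin{align*}
\|(A_1^K\cdots A_j^K-A_1\cdots A_j)\chi^\nu_t\|&\le\sum_iK^{i-1}\|1_{|A_i|>K}A_i\cdots A_j\chi^\nu_t\|\\
&\le\sum_i\|(A_i)^iA_{i+1}\cdots A_j\chi^\nu_t\| .
\end{align*}
The last words have length $j$, so (\ref{M}) applies to them. Since $\|A_1^K\cdots A_j^K\|\le K^8$, the bound (\ref{K16}) allows us to replace $\chi^\nu_t$ by $\chi^{\nu,K}_t$ under the truncated word. This proves (\ref{MK}).
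\end{proof}

\section{Strong Approximation of the Output Noise}

In this section $\nu$ is finite and large, and the operators are truncated at
\[
K=\nu^{1/16},\qquad\text{so that}\quad\kappa K^8=1 .
\]
We omit the superscript $K$ and write $\rho_t,L_t,\PP$ for the state, its trace and the output probability of the truncated counting model.

The first terms of the expansion of $\Psi_y$ are $1+\kappa a_y+\kappa^2b_y$, where $a_y=S(w(y))$ and
\[
b_yX=\frac1M\sum_k\Bigl((w\cdot R_k)X(\bar w\cdot R_k)+\frac12(R_k\cdot uR_k)X+\frac12X(R_k\cdot\bar uR_k)\Bigr).
\]
Note that $\int a_y\,\dd\mu=0$ and $M\int b_y\,\dd\mu=\DD$. These maps preserve selfadjointness. They are polynomials in the left and right multiplications by the $R_k^\alpha$, and hence they all commute. We write
\[
S(z)=\sum_{j=1}^{2d}z^jS_j,\qquad c_y:=b_y-\frac12a_y^2=\sum_ig^i(y)Q_i .
\]
Here the $z^j$ are the real coordinates of $z$, the $Q_i$ are finitely many fixed quadratic polynomials of this kind, and the $g^i$ are real functions depending only on $f$, with $|g^i|\le C\langle w\rangle^2$. The fluctuations of the record are described by
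\[
v^\nu_t=\kappa\sum_{t_n\le t}w(y_n),\qquad q^i_t=\kappa^2\sum_{t_n\le t}g^i(y_n)-Mt\int g^i\dd\mu .
\]

We use the following theorem of Zaitsev \cite{Zai}. Let $X$ be a centred random vector in a Euclidean space, with $\E e^{\lambda|X|}<\infty$ for some $\lambda>0$. For every $n\ge2$ one can construct on one probability space independent copies $X_i$ of $X$, and independent centred Gaussian vectors $X'_i$ with the same covariance, so that
\[
\Pr\Bigl(\max_{j\le n}\Bigl|\sum_{i\le j}(X_i-X_i')\Bigr|>C\log n+r\Bigr)\le e^{-cr},\qquad r\ge0 .
\]
The constants $c,C>0$ depend only on the law of $X$. (A degenerate covariance is treated by restriction to its range.) This theorem applies to the input probability, and we have to transfer it to the output one.

\begin{proposition}\label{p3}
The point process and the Wiener process $v$ can be realized on one input probability space so that, with $\xi=v^\nu-v$, $\xi^*=\sup_{t\le T}|\xi_t|$ and $q^*=\max_i\sup_{t\le T}|q^i_t|$,
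\begin{equation}
\PP\bigl(\xi^*>\kappa(C\log\nu+r)\bigr)+\PP(q^*>\kappa r)\le Cr^{-8},\qquad r\ge1 . \label{tail}
\end{equation}
\end{proposition}

\begin{proof}
The increments of $v^\nu/\kappa$ over successive intervals of length $1/\nu$ are independent and centred. Their common law does not depend on $\nu$ and has exponential moments. Couple the first $\lceil\nu T\rceil$ of them with the increments of $v/\kappa$ by Zaitsev's theorem, and complete both processes according to their conditional laws given these increments. The oscillations of $v^\nu/\kappa$ and $v/\kappa$ on one interval have exponential tails independent of $\nu$. A union bound over the intervals gives
\[
\PP_0\bigl(\xi^*>\kappa(C\log\nu+r)\bigr)\le Ce^{-cr}.
\]
By (\ref{F}),
\[
\E e^{\pm q^i_T/\kappa}=\exp\Bigl\{MT\nu\int(e^{\pm\kappa g^i}-1\mp\kappa g^i)\,\dd\mu\Bigr\}\le C,
\]
so Doob's inequality gives $\PP_0(q^*>\kappa r)\le Ce^{-r}$.

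For any event $\Omega'$ we have $\PP(\Omega')\le\PP(\log L_T>s)+e^s\PP_0(\Omega')$. Taking for $s$ a small multiple of $r$, we see that it suffices to prove $\PP(\log L_T>s)\le Cs^{-8}$.

At a point $(t,y)$ the trace $L$ is multiplied by $l_t(y)=M^{-1}\sum_k\Tr|G_k(y)|^2\hat\rho_{t-}$, and $\int l_t\,\dd\mu=1$. Since $\bigl||G_k|^2-1\bigr|\le C\kappa|R|\langle w\rangle e^{C\kappa K\langle w\rangle}$, Jensen's inequality yields
\[
\int(l_t^2-1)\,\dd\mu=\int(l_t-1)^2\dd\mu\le C\kappa^2\theta_{t-},\qquad\theta_t=\Tr|R|^2\hat\rho_t .
\]
Thus $L_t^2\exp(-C\int_0^t\theta)$ is a $\PP_0$-supermartingale, and $\E_\PP[L_T\exp(-C\int_0^T\theta)]\le1$. Also $\E_\PP\theta_t^8\le\E\Tr|R|^{16}\rho_t\le C$ by (\ref{MK}). Therefore
\[
\PP(\log L_T>s)\le e^{-s/2}+\PP\Bigl(C\int_0^T\theta_t\,\dd t>s/2\Bigr)\le Cs^{-8}.
\]
\end{proof}

\section{The Central Limit and Its Exact Rate}

We now compare the two reductions driven by the coupled noises. Let $\Phi(t,s)$ be the propagator of the truncated counting equation over $(s,t]$. It is positive, independent of $\mathcal F_s$, and trace preserving in the mean. For selfadjoint $X$ we have $\|\Phi(t,s)X\|_1\le\Tr\Phi(t,s)|X|$, and the right-hand side is a martingale in $t$. Hence
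\begin{equation}
\E\bigl[1_{s\le\tau}\|\Phi(\tau,s)X\|_1\,\big|\,\mathcal F_s\bigr]\le\|X\|_1 \label{contr}
\end{equation}
for stopping times $s,\tau\le T$ and $\mathcal F_s$-measurable selfadjoint $X$. Here $\mathcal F_t$ is the filtration of the point process alone. We shall also use, for $\rho\ge0$ and bounded $Y$, the inequality
\begin{equation}
\|\Phi(Y\rho+\rho Y^\dagger)\|_1\le2\bigl(\Tr\Phi(Y\rho Y^\dagger)\bigr)^{1/2}(\Tr\Phi\rho)^{1/2}. \label{CS}
\end{equation}
It follows from $\pm(Y\rho+\rho Y^\dagger)\le rY\rho Y^\dagger+\rho/r$ by optimizing over $r>0$.

\begin{theorem}\label{t1}
Under the moment condition (\ref{M}), the output laws of the counting reduction (\ref{jump}) and the diffusive reduction (\ref{diff}) satisfy
\[
\W(\Lambda^\nu,\Lambda^\infty)\le C\,\frac{\log\nu}{\sqrt\nu},\qquad\nu\ge2,
\]
where $C$ depends only on $M,d,f,T,C_0$.
\end{theorem}

\begin{proof}
We may suppose $\nu$ large. Since $\omega(K^{-8})=\omega(\kappa)\le C\kappa\log\nu$, by (\ref{cut}) it suffices to compare the truncated models of \S4. Let $\rho$ be the counting state and $\rho'$ the diffusive one, coupled as in Proposition~\ref{p3}. Put $\Omega_0=\{\xi^*\le\kappa K,\ q^*\le\kappa K\}$. By (\ref{tail}),
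\begin{equation}
\PP(\Omega_0^c)\le C\kappa,\qquad\E_\PP(\xi^*)^3\le C(\kappa\log\nu)^3,\qquad\E_\PP(q^*)^3\le C\kappa^3. \label{good}
\end{equation}

\emph{The pathwise equation.} Define
\[
\zeta_y=\kappa a_y+\kappa^2c_y,\qquad Z^\nu_t=\sum_{t_n\le t}\zeta_{y_n},\qquad Z_t=S(v_t)+Mt\int c_y\,\dd\mu ,
\]
and
\[
\delta_t=Z^\nu_t-Z_t=\sum_j\xi^j_tS_j+\sum_iq^i_tQ_i .
\]
All these maps commute, and $M\int c_y\,\dd\mu=\DD-\frac M2\int a_y^2\,\dd\mu$. It\^o's formula in the filtration of $v$ therefore gives $\dd(e^{-Z_t}\rho'_t)=e^{-Z_t}\HH\rho'_t\,\dd t$. It follows that
\[
\tilde\rho_t=e^{\delta_t}\rho'_t=e^{Z^\nu_t}e^{-Z_t}\rho'_t
\]
evolves between the instants $t_n$ with the generator $e^{\delta_t}\HH e^{-\delta_t}$, and is transformed by $e^{\zeta_{y_n}}$ at $t_n$. With $J_y=e^{\zeta_y}-\Psi_y$, Duhamel's formula reads $\tilde\rho=\rho+\VV\tilde\rho$, where
\[
(\VV X)_t=\int_0^t\Phi(t,s)(e^{\delta_s}\HH e^{-\delta_s}-\HH)X_s\,\dd s+\sum_{t_n\le t}\Phi(t,t_n)J_{y_n}X_{t_n-}.
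\]
For each realization this is a Volterra operator with a bounded kernel and finitely many atoms, at which left limits are taken. Hence $\tilde\rho=\sum_{n\ge0}\VV^n\rho$.

\emph{The size of the perturbations.} Write $\delta=\sum_l\delta^lU_l$, where $U_l$ runs over the $S_j$ and $Q_i$. For a sequence $I=(l_1,\dots,l_n)$ of length $|I|=n$, put $\delta^I=\delta^{l_1}\cdots\delta^{l_n}$ and $\HH_I=[U_{l_1},\dots[U_{l_n},\HH]\dots]$. Then
\begin{equation}
e^\delta\HH e^{-\delta}-\HH=\sum_{|I|\ge1}\frac{\delta^I}{|I|!}\HH_I , \label{ad}
\end{equation}
and $|\delta^I|\le(\kappa K)^{|I|}$ on $\Omega_0$. As $\|U_l\|\le CK^2$ and $\|\HH\|\le2K$,
\begin{equation}
\sum_{|I|\ge n}\frac{(\kappa K)^{|I|}}{|I|!}\|\HH_I\|\le CK(\kappa K^3)^n,\qquad n=1,2. \label{adn}
\end{equation}

Next put $\Theta(y)=C\langle w\rangle^8\exp(C\kappa K\langle w\rangle^2)$. By (\ref{F}), $\int\Theta\,\dd\mu\le C$ for large $\nu$. We claim that
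\begin{equation}
\|J_y\|\le\Theta(y)\kappa^3K^3,\qquad\|J_yX\|_1\le\Theta(y)\kappa^3\Tr(1+|R|^6)X\quad(X\ge0). \label{J}
\end{equation}
Indeed, number the four terms of (\ref{taylor}) as $G^{(0)}_k,\dots,G_k^{(3)}$. Then $\Psi_y-1-\kappa a_y-\kappa^2b_y$ is the average over $k$ of the maps $X\mapsto\sum_{i+j\ge3}G_k^{(i)}XG_k^{(j)\dagger}$. On the other hand,
\[
e^{\zeta_y}-1-\kappa a_y-\kappa^2b_y=\kappa^3\Bigl(a_yc_y+\frac16a_y^3\Bigr)+O\bigl(\Theta(y)\kappa^4K^4\bigr)
\]
in operator norm. This gives the first bound. The second follows from $\kappa K^4\le1$ and
\begin{equation}
\|AXB^\dagger\|_1^2\le\Tr(A^\dagger AX)\Tr(B^\dagger BX),\qquad X\ge0 . \label{CS0}
\end{equation}

\emph{The terms of higher order.} Expand $(\VV^n\rho)_t$ into iterated integrals and sums, using (\ref{ad}). Replace every scalar $\delta^I_s$ by $(\kappa K)^{|I|}$, and take the trace norm inside all the integrals and sums. Call the result $F^{(n)}_t$, so that $F^{(0)}=L$. On $\Omega_0$ it dominates $\|(\VV^n\rho)_t\|_1$. It is right-continuous and adapted to the point process, since it no longer contains $v$.

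Apply (\ref{contr}) at the latest time of integration or summation, and then replace the Poisson sum by its compensator. This gives $[F^{(n)}]\le\beta\int_0^T\E F_s^{(n-1)}\dd s$, where
\[
\beta=\sum_{|I|\ge1}\frac{(\kappa K)^{|I|}}{|I|!}\|\HH_I\|+M\nu\int\|J_y\|\,\dd\mu\le C\kappa K^4 .
\]
Thus $[F^{(n)}]\le(\beta T)^n$, and
\[
\Bigl[\sum_{n\ge2}F^{(n)}\Bigr]\le C\kappa^2K^8=C\kappa .
\]

\emph{The terms of first order.} We divide $\VV\rho$ into four parts. The part with $|I|\ge2$ is majorized in the same way by a process $F$ with $[F]\le C\kappa^2K^7\le C\kappa$, according to (\ref{adn}). The sum over the jumps has a majorant with
\[
[F]\le C\nu\kappa^3\int_0^T\E\Tr(1+|R|^6)\rho_s\,\dd s\le C\kappa
\]
by (\ref{contr}), (\ref{J}) and (\ref{MK}).

In the part containing $[Q_i,\HH]$ we retain the scalar $|q^i_s|$, which is adapted. By (\ref{contr}), this part has a majorant with
\[
[F]\le\sum_i\int_0^T\E_\PP\bigl(|q^i_s|\,\|[Q_i,\HH]\hat\rho_s\|_1\bigr)\dd s .
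\]
The operator $[Q_i,\HH]\hat\rho_s$ is a finite combination of terms $A\hat\rho_sB^\dagger$, with words $A,B$ of length at most $3$. By (\ref{CS0}), Jensen's inequality and (\ref{MK}),
\[
\E_\PP\|A\hat\rho_sB^\dagger\|_1^2\le\frac12\,\E\Tr\bigl((A^\dagger A)^2+(B^\dagger B)^2\bigr)\rho_s\le C .
\]
So $[F]\le C\kappa$ again, by the Schwarz inequality and (\ref{good}).

The remaining part is $\sum_j\int_0^t\xi^j_s\,\Phi(t,s)[S_j,\HH]\rho_s\,\dd s$. Left and right multiplications commute, so $[S_j,\HH]X=Y_jX+XY_j^\dagger$, where $Y_j$ is a constant multiple of some $[\bar R^\alpha,H]$. Since $\Tr\Phi(t,s)\rho_s=L_t$, inequality (\ref{CS}) bounds the trace norm of this part by $C\xi^*(F^{\rm lin}_tL_t)^{1/2}$, where
\[
F^{\rm lin}_t=\sum_j\int_0^t\Tr\Phi(t,s)(Y_j\rho_sY_j^\dagger)\,\dd s .
\]
We have $[F^{\rm lin}]\le C$ by (\ref{contr}) and (\ref{MK}). Collecting all the other majorants into $F^{\rm rem}$, we obtain on $\Omega_0$
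\begin{equation}
\|\tilde\rho_t-\rho_t\|_1\le C\xi^*(F^{\rm lin}_tL_t)^{1/2}+F^{\rm rem}_t,\qquad[F^{\rm rem}]\le C\kappa . \label{tilde}
\end{equation}

\emph{Return to the diffusive state.} We have
\[
\rho'_t-\rho_t=e^{-\delta_t}(\tilde\rho_t-\rho_t)+(e^{-\delta_t}-1)\rho_t .
\]
On $\Omega_0$ the norm of $\delta_t$ is at most $C\kappa K^3\le1$, and (\ref{CS0}) gives
\[
\|(e^{-\delta_t}-1)\rho_t\|_1\le C(\xi^*+q^*)(F^{\rm mom}_tL_t)^{1/2}+C\kappa^2K^6L_t,
\]
where $F^{\rm mom}_t=\Tr(1+|R|^4)\rho_t$. Since $|R|^4$ commutes with the $G_k$, the jumps of $F^{\rm mom}$ have compensator zero. Its drift $\Tr(\ii[H,|R|^4]\rho_t)$ has bounded absolute mean by (\ref{MK}). So $F=F^{\rm lin}+F^{\rm mom}$ satisfies $[F]\le C$.

Together with (\ref{tilde}), this bounds the quantity $\Delta$ of Proposition~\ref{p1}:
\[
\Delta\wedge1\le1_{\Omega_0^c}+C(\xi^*+q^*)(F^\sharp)^{1/2}+C\bigl((F^{\rm rem})^\sharp\wedge1\bigr)+C\kappa .
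\]
Take the output expectation, and apply H\"older's inequality with exponents $3$ and $3/2$ to the second term. By (\ref{good}) and Proposition~\ref{p1}(i), the result is at most $C\kappa\log\nu$. Proposition~\ref{p1}(ii) completes the proof.
\end{proof}

The logarithm cannot be removed. Occasionally about $\log\nu$ readings arrive almost together and all push the state in the same direction, and no diffusive trajectory can follow them. For random walks this mechanism is due to B\'artfai \cite{Bar} and to Erd\H os and R\'enyi \cite{ER}. It operates here whenever the mean position is initially uncertain.

\begin{theorem}\label{t2}
Assume (\ref{M}), and suppose that the joint distribution of $\bar R$ in the state $\rho_0$ is not a point mass. Then
\[
\liminf_{\nu\to\infty}\frac{\sqrt\nu}{\log\nu}\,\W(\Lambda^\nu,\Lambda^\infty)>0 .
\]
\end{theorem}

\begin{proof}
The vectors $\mathrm{Re}\,w(y)$ span $\mathbb R^d$, for otherwise $|f|$ would be constant along some direction. Choose $y_0$ so that $\mathrm{Re}\,w(y_0)\cdot\bar R$ has positive variance in $\rho_0$. Fix the bounded observable $A=-\tanh(\mathrm{Re}\,w(y_0)\cdot\bar R)$, and put
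\[
\Gamma(\rho,z)=\Tr(AS(z)\rho)-\Tr(A\rho)\Tr(S(z)\rho).
\]
The number $\Gamma(\rho_0,z)$ is $-2$ times the covariance of $A$ and $\mathrm{Re}\,z\cdot\bar R$, and is therefore positive for $z=w(y_0)$. So there are $c_0>0$ and a ball $O$ about $y_0$ on which $\Gamma(\rho_0,w(y))\ge3c_0$.

This time we truncate both models at $K=\nu^{1/10}$. By (\ref{cut}), this changes the distance by $o(\kappa)$. Let $\Gamma^K$ be formed with the truncated $S$ and the same $A$. Then $\Gamma^K(\rho_0,\cdot)\to\Gamma(\rho_0,\cdot)$, and for density operators $\rho$
\[
|\Gamma^K(\rho,z)-\Gamma^K(\rho_0,z)|\le CK|z|\,\|\rho-\rho_0\|_1 .
\]
Put $t_*=\nu^{-1/2}$. In either truncated model, (\ref{wave}) and (\ref{cons}) give $\E\|\chi_\tau-\eta\|^2\le CK^2t_*$ for stopping times $\tau\le t_*$. Hence $\E\|\rho_\tau-\rho_0\|_1\le C\nu^{-3/20}$. This has two consequences. First, the total variation distance between $\PP$ and $\PP_0$ on $\mathcal F_{t_*}$ tends to zero. Second, since $K\nu^{-3/20}\to0$, Proposition~\ref{p1}(i) shows that
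\begin{equation}
\sup_{t\le t_*,\ |z|\le1}|\Gamma^K(\hat\rho_t,z)-\Gamma(\rho_0,z)|\to0\quad\text{in output probability}. \label{Gam}
\end{equation}

Fix a small $\varepsilon>0$, and place in $[0,t_*]$ consecutive windows of length $h=\varepsilon\nu^{-1}\log\nu$. Call a window crowded if it contains exactly $n=\lceil\varepsilon^{1/3}\log\nu\rceil$ points, all with readings in $O$. Under $\PP_0$ the windows are independent, and each is crowded with probability
\[
e^{-M\nu h}\frac{(M\nu h\mu(O))^n}{n!}\ge\nu^{-s(\varepsilon)-o(1)},\qquad
s(\varepsilon)=M\varepsilon+\varepsilon^{1/3}\log\frac1{M\mu(O)\varepsilon^{2/3}} .
\]
For small $\varepsilon$ we have $s(\varepsilon)<1/4$, while there are $\nu^{1/2-o(1)}$ windows. So a crowded window exists with input, and hence output, probability tending to one.

At a point with reading $y\in O$, the process $\Tr A\hat\rho_t^{\nu,K}$ jumps by
\[
\kappa\Gamma^K(\hat\rho^{\nu,K}_{t-},w(y))+O(\kappa^2K^2).
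\]
Between the points its derivative is at most $2K$ in modulus. By (\ref{Gam}), with probability tending to one it therefore increases over some window by at least
\[
2c_0n\kappa-2Kh\ge c_0\varepsilon^{1/3}\kappa\log\nu .
\]

For the diffusive model, It\^o's formula and Girsanov's theorem give
\[
\dd\Tr A\hat\rho^{\infty,K}_t=\Tr A(\HH+\DD)\hat\rho^{\infty,K}_t\,\dd t+\Gamma^K(\hat\rho^{\infty,K}_t,\dd\tilde v_t),
\]
where $\tilde v$ has under the output probability the input law of $v$. The drift contributes $O(K^2h)=o(\kappa)$ on a window. By (\ref{Gam}), with probability tending to one the quadratic variation has density at most a fixed constant on $[0,t_*]$. Represent the martingale part as a time-changed Brownian motion and use L\'evy's modulus of continuity. With probability tending to one, all the increments over the windows are then at most $C_1\varepsilon^{1/2}\kappa\log\nu$, where $C_1$ does not depend on $\varepsilon$.

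Choose $\varepsilon$ so small that also $c_0\varepsilon^{1/3}>C_1\varepsilon^{1/2}$. The two events just described concern the marginal laws only, and $\|A\|\le1$. So under every coupling the uniform distance between the trajectories is at least $\frac12(c_0\varepsilon^{1/3}-C_1\varepsilon^{1/2})\kappa\log\nu$, with probability tending to one uniformly over the couplings.
\end{proof}

\section{Spontaneous Localization of Interacting Particles}

We finally return to the cloud chamber itself. The Hilbert space is $L^2(\mathbb R^{dM})$, and
\[
H=\frac12p^2+V(x),\qquad R_k=\gamma x_k,\qquad\gamma\in\mathbb R\setminus\{0\},
\]
where the real potential $V$ includes both the external fields and the interaction. Let $N=1+x^2+p^2$. We call $V$ regular if it is smooth and its derivatives of each order $\ge2$ are bounded. We call it infinitesimally bounded if for every $\varepsilon>0$ one has $\|V\psi\|\le\varepsilon\|p^2\psi\|+C_\varepsilon\|\psi\|$ on the domain of $p^2$. The latter class contains all bounded measurable potentials and, for $d=3$, the Coulomb potentials and pair interactions \cite{Kato}.

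\begin{theorem}\label{t3}
\emph{(i)} If $V$ is regular and $\Tr N^{20}\rho_0<\infty$, then there are $c,C>0$ such that for all large $\nu$
\[
c\,\frac{\log\nu}{\sqrt\nu}\le\W(\Lambda^\nu,\Lambda^\infty)\le C\,\frac{\log\nu}{\sqrt\nu}.
\]
\emph{(ii)} If $V$ is infinitesimally bounded and $\rho_0$ is arbitrary, then $\Lambda^\nu$ converges in the distance $\W$. The limit is carried by continuous trajectories and is the output law associated with a weak solution of the diffusive equation (\ref{wave}).
\end{theorem}

\begin{proof}
(i) The distribution of the mean position is absolutely continuous in every state. So by Theorems~\ref{t1} and~\ref{t2} we need only verify (\ref{M}). Let
\[
|\psi|_m^2=\sum_{|\alpha|+|\beta|\le m}\|x^\alpha p^\beta\psi\|^2 ,
\]
which is equivalent to $\|N^{m/2}\psi\|^2$. Every word $A$ of length at most $10$ satisfies $\|A\psi\|\le C|\psi|_{20}$. For regular $V$ it is known that $e^{-\ii Ht}$ is a strongly continuous group in each of these norms \cite{Fuj,MaR}. The commutator $[H,x^\alpha p^\beta]$ is a sum of monomials of degree at most $|\alpha|+|\beta|$ with bounded functions as coefficients. Hence Gronwall's lemma gives $|e^{-\ii Ht}\psi|_m\le e^{Ct}|\psi|_m$ for $t\ge0$.

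By Plancherel's theorem in the variable $y$,
\[
\int G_kXG_k^\dagger\,\dd\mu=\int e^{-\ii\kappa\gamma z\cdot x_k}Xe^{\ii\kappa\gamma z\cdot x_k}\,\hat\mu(\dd z).
\]
Thus the a priori state is unchanged if the reductions are replaced by independent momentum kicks $\kappa\gamma z$, with $z$ distributed according to $\hat\mu$. Now $|e^{-\ii\kappa\gamma z\cdot x_k}\psi|_m^2$ is a polynomial in $\kappa z$ with constant term $|\psi|_m^2$ and coefficients $O(|\psi|_m^2)$. Its linear term has mean zero, so its mean is at most $(1+C\kappa^2)|\psi|_m^2$. Averaging over the Poisson number of kicks gives
\begin{equation}
\E|\chi^\nu_t|_m^2\le e^{2Ct}\exp(CM\nu\kappa^2t)\,|\eta|_m^2 . \label{kick}
\end{equation}
Since $\nu\kappa^2=1$, the case $m=20$ proves (\ref{M}).

(ii) Since $N^{-1}$ is compact and $V$ is infinitesimally bounded, $VN^{-1}$ is compact. Hence $\|1_{|V|>n}VN^{-1}\|\to0$. Every bounded potential is a bounded almost everywhere limit of functions in $C_c^\infty$, and multiplication by the compact $N^{-1}$ turns this strong convergence into norm convergence. So there are real $V'\in C_c^\infty$ with $\|(V-V')N^{-1}\|$ arbitrarily small.

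When this norm is small enough, the expression
\[
\|\psi\|^2+\|H'\psi\|^2+\|x^2\psi\|^2,\qquad H'=\frac12p^2+V',
\]
is equivalent to $\|N\psi\|^2$ with constants independent of $V'$. Under $e^{-\ii H't}$ it grows at most by a factor $e^{Ct}$, because $[H',x^2]=-\ii(x\cdot p+p\cdot x)$. A kick changes $H'$ only by a linear polynomial in $p_k$, independent of $V'$. The proof of (\ref{kick}) therefore applies to this expression. For the solution with potential $V'$ and initial value $\eta'$ it gives
\[
\E\|N\chi'_t\|^2\le C\|N\eta'\|^2 ,
\]
uniformly in $V'$ and in finite $\nu$. If $\|N^{10}\eta'\|<\infty$, this extends to $\nu=\infty$ by (\ref{fatou}).

Choose unit vectors $\eta_j\to\eta$ with $\|N^{10}\eta_j\|<\infty$. Then choose $V_j\in C_c^\infty$ so that $\varepsilon_j=\|(V-V_j)N^{-1}\|$ decreases and $\varepsilon_j\|N\eta_j\|\to0$. Denote the corresponding solutions and laws by $\chi^\nu_j$ and $\Lambda^\nu_j$. We apply (\ref{stab}) with $K=\infty$ and $\chi=\chi^\nu_j$, in two ways.

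For finite $\nu$ we compare $\chi^\nu_j$ with the process for the data $(V,\eta)$. The latter need not lie in the domain of $H$, since between the jumps one can use Duhamel's formula in place of differentiation. The right-hand side of (\ref{stab}) is at most $C(\|\eta-\eta_j\|^2+\varepsilon_j^2\|N\eta_j\|^2)$. By (\ref{proj}) and Proposition~\ref{p1},
\[
\sup_{1\le\nu<\infty}\W(\Lambda^\nu,\Lambda^\nu_j)\to0\qquad(j\to\infty).
\]

For $\nu=\infty$ we compare $\chi^\infty_j$ with $\chi^\infty_{j'}$, $j'>j$, and find that these processes form a Cauchy sequence. Let $\chi^\infty$ be the limit. As in Proposition~\ref{p2}, it defines a continuous state $\rho^\infty$ with martingale trace, and its output law satisfies $\W(\Lambda^\infty_j,\Lambda^\infty)\to0$. Since $V_j\psi\to V\psi$ on the domain of $N$, the process $\chi^\infty$ satisfies (\ref{wave}) when tested against vectors of this domain. Finally, $\W(\Lambda^\nu_j,\Lambda^\infty_j)\to0$ as $\nu\to\infty$ for each $j$ by part (i), and the triangle inequality gives $\W(\Lambda^\nu,\Lambda^\infty)\to0$.
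\end{proof}

Part (i) is the estimate (\ref{main}). For $M=1$ and a Gaussian pointer, part (ii) covers the potentials of \cite{DHK} and strengthens the convergence of the states from finite-dimensional distributions to whole trajectories. We do not know whether the rate in part (i) persists for Coulomb interactions, and our constants are not uniform in $M$ or $T$.

\end{document}
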